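\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[all]{xy}
\usepackage{parskip}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\ccal}{\mathcal{C}}
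\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dual}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\lra}{\longrightarrow}

\title{Realising Goodwillie's Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Work of Barnes and Eldred describes Goodwillie's derivative in terms of maps out of smash powers of representable functors. In this paper we use that description to settle the analogue of Borel's theorem on Taylor series: is every compatible tower of $n$-excisive functors the Taylor tower of a functor? For functors to spaces or spectra the answer is no. The towers that occur are exactly the filtered colimits of towers whose coefficients satisfy a linear connectivity bound. We also construct two functors which have the same Taylor tower, but are not connected by any zigzag of Taylor equivalences. After localisation at a non-zero $p$-local ring spectrum, each of these phenomena disappears precisely when the ring is supported at a single finite chromatic height. At positive height the reason is that the $n^{th}$ derivative is corepresented by the $n^{th}$ smash power of the Bousfield--Kuhn functor, so that $n$-excisive approximation commutes with all homotopy limits.
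\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus \cite{gw91,goodcalc3} studies a homotopy functor $F$ through its Taylor tower $P_\bullet F$, much as one studies a smooth function through its Taylor series. A classical theorem of Borel says that every formal power series, convergent or not, is the Taylor series of a smooth function. The counterpart of a formal power series is a \emph{formal tower}
\[
\xymatrix{
\cdots \ar[r] & F_n \ar[r] & F_{n-1} \ar[r] & \cdots \ar[r] & F_1 \ar[r] & F_0=\ast
}
\]
in which $F_n$ is $n$-excisive and $F_{n-1}\simeq P_{n-1}F_n$. The \emph{realisation problem} asks whether every formal tower is the Taylor tower of a functor. It also asks whether that functor is unique up to \emph{Taylor equivalences}, the maps which induce an equivalence of towers.

It is easy to prescribe the layers of a Taylor tower, by adding homogeneous functors together. The difficulty is to prescribe the infinitely many attaching maps between them. The limit of the formal tower is the obvious candidate, but $P_n$ involves a sequential colimit, which need not commute with that limit.

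In this paper we solve the realisation problem for functors to spaces, to spectra, and to $E$-local spectra for every $p$-local ring spectrum $E$. Our method comes from Barnes and Eldred \cite{BE}. They obtain the $n^{th}$ derivative of $F$ by stabilising the objects
\[
\diff_nF(X)=\Nat\big(\Map(X,-)^{\wedge n},F\big),
\]
which are defined from $F$ itself, with no use of $P_n$. The functor $\diff_n$ preserves limits. Hence the problem is governed by the structure maps $\diff_nF(S^k)\wedge S^n\to\diff_nF(S^{k+1})$, and by whether they stabilise at a rate which is uniform along the tower.

\subsection{History and Context}

Goodwillie \cite{goodcalc3} classified the layers of a tower by spectra with a $\Sigma_n$-action. Arone and Ching \cite{AC15} described the attaching maps by a coalgebra structure on these spectra, and so classified polynomial functors. In \cite{AC16} they refined this structure using partially stabilised cross effects, which are close relatives of the objects $\diff_nF(S^k)$. An infinite tower can be realised by its limit when it satisfies connectivity estimates like those of an analytic functor. We recall this standard argument in Lemma \ref{lem:bounded}.

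Without such estimates the problem has, to our knowledge, remained open. Anel, Biedermann, Finster and Joyal \cite[Section 1.4]{ABFJ} introduce the two categories that it compares, in the unbased setting. These are the \emph{completion} of the functor category, whose objects are formal towers, and its \emph{separation quotient}, in which the Taylor equivalences are inverted.

More is known after telescopic localisation. Kuhn \cite{kuhntate} proved that Tate constructions vanish $T(h)$-locally, so that polynomial functors of \emph{spectra} split into their layers. Clausen and Mathew \cite{CM} gave a short proof from the Bousfield--Kuhn functor $\Phi$. Heuts \cite[Appendix B]{heuts} uses a uniform nilpotence lemma, due to Mathew, to control infinite sums of homogeneous functors of $T(h)$-local spectra. Towers of functors of \emph{spaces} do not split, even rationally, so these results do not realise them. Finally, Carmeli, Schlank and Yanovski \cite{CSY} showed that the $p$-local ring spectra for which Tate constructions vanish are those supported at a single finite height. We shall meet the same class of rings.

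\subsection{Solving the realisation problem}

Call a formal tower \emph{linearly bounded} if there is a constant $c$ such that its $n^{th}$ coefficient spectrum is $(-cn)$-connective for every $n$. For functors from finite complexes or finite spectra to spaces or spectra, we show that a formal tower is a Taylor tower if and only if it is a filtered colimit of linearly bounded towers (Theorem \ref{thm:criterion}).

Not every formal tower has this form, and linear growth is the exact threshold. Given positive integers $\beta_1\leqslant\beta_2\leqslant\cdots$, all formal towers with $(-\beta_n)$-connective coefficients are realisable if and only if $\beta_n/n$ is bounded (Theorem \ref{thm:threshold}). The counterexamples have finite coefficient spectra, and their attaching maps are diagonals $X\to X^{\wedge n}$. The same ingredients show that realisations are not unique (Theorem \ref{thm:nonunique}).

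For functors from finite complexes to $T(h)$-local spectra, with $h\geqslant1$, the situation is reversed. We prove in Theorem \ref{thm:corep} that every reduced functor $F$ satisfies
\[
\partial_nF\simeq\Nat(\Phi^{\wedge n},F).
\]
Thus the formula of Barnes and Eldred gives the derivative itself, with no stabilisation, once the representable functor is replaced by $\Phi$. It follows that $P_n$ preserves all limits.

Theorem \ref{thm:classification} combines these results into the classification shown in Figure \ref{fig:answer}. There $E$ is a non-zero $p$-local ring spectrum, and its support is the set of $0\leqslant h\leqslant\infty$ with $K(h)_*E\neq0$.

\begin{figure}[H]
\centering
\begin{tabular}{l|ccc}
Target & Existence & Uniqueness & All $P_n$ preserve limits\\ \hline
spaces or spectra & no & no & no\\
$\Sp_E$, support containing $\infty$ & no & no & no\\
$\Sp_E$, support containing two heights & no & no & no\\
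$\Sp_E$, support $\{0\}$ & yes & yes & no\\
$\Sp_E$, support $\{h\}$ with $0<h<\infty$ & yes & yes & yes
\end{tabular}
\caption{The realisation problem for functors of finite based complexes}
\label{fig:answer}
\end{figure}

The orthogonal and unitary calculi behave differently. There existence fails for every target in Figure \ref{fig:answer}, including the rational one (Theorem \ref{thm:weiss}).

\subsection{Organisation}

Section \ref{sec:background} recalls the results on derivatives that we need and defines formal towers. In Section \ref{sec:criterion} we characterise the realisable towers, and in Section \ref{sec:diagonal} we construct the counterexamples.

We then turn to positive results. Section \ref{sec:height} treats the telescopic and rational cases, and Section \ref{sec:classification} deduces the classification. We end with the orthogonal and unitary calculi in Section \ref{sec:weiss}.

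\section{Functors, derivatives and towers}\label{sec:background}

\subsection{Calculus background}

We work with $\infty$-categories, so all limits, colimits and fibres are homotopy invariant. Let $\Top$ denote based spaces, $\wcal$ finite based CW-complexes, $\Sp$ spectra and $\Sp^f$ finite spectra. We write $\Map$ for based mapping spaces, $\Hom$ for function spectra and $\dual$ for the Spanier--Whitehead dual. A spectrum is \textbf{$c$-connective} if its homotopy groups vanish below degree $c$.

For a spectrum $E$, let $\Sp_E$ be the category of $E$-local spectra and $L_E\colon\Sp\to\Sp_E$ the localisation. Limits in $\Sp_E$ are formed in $\Sp$, and colimits are formed by applying $L_E$ to the colimit in $\Sp$. Taking $E$ to be the sphere spectrum $\sph$ gives $\Sp$ itself.

Throughout, $\ccal$ is $\wcal$ or $\Sp^f$, and $\dcal$ is $\Top$ or $\Sp_E$. We write $\Fun(\ccal,\dcal)$ for the category of \textbf{reduced} functors, those with $F(\ast)\simeq\ast$. A functor on $\wcal$ is the same as a functor on $\Top$ that preserves filtered colimits. The values of $P_nF$ on finite objects depend only on the values of $F$ on finite objects. Hence our counterexamples also exclude realisations by functors that are not finitary.

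The following results are from Goodwillie \cite[Sections 1--6]{goodcalc3}. See Lurie \cite[Section 6.1]{HA} for general sources and targets.

\begin{theorem}\label{thm:goodwillie}
Let $F\in\Fun(\ccal,\dcal)$.
\begin{enumerate}
\item The map $F\to P_nF$ is initial among maps to $n$-excisive functors, and $P_1F\simeq\colim_k\Omega^kF\Sigma^k$. The $n$-excisive functors are closed under limits and filtered colimits. The construction $P_n$ commutes with finite limits and filtered colimits. It also commutes with post-composition by any functor that preserves both of these, such as $L_E\colon\Sp\to\Sp_E$ or $\Omega^\infty\colon\Sp\to\Top$.
\item Let $\partial_nF$ be the spectrum with $\Sigma_n$-action obtained by multilinearising the cross effect $\cro_nF$ and evaluating at $(S^0,\dots,S^0)$. There is a natural fibre sequence
\[
P_nF(X)\lra P_{n-1}F(X)\lra\Sigma(\partial_nF\wedge X^{\wedge n})_{h\Sigma_n}.
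\]
The last term is formed in $\Sp_E$ if $\dcal=\Sp_E$, and is replaced by its infinite loop space if $\dcal=\Top$.
\item Let $\dcal$ be $\Top$ or $\Sp$ and let $F\to G$ be a map. Suppose there is a constant $d$ such that $F(X)\to G(X)$ is $((n+1)k-d)$-connected for all large $k$ and all $k$-connected $X$. Then $P_nF\to P_nG$ is an equivalence.
\end{enumerate}
\end{theorem}

We also need the Taylor towers of the representable functors. See Arone \cite{arone99} and Ahearn and Kuhn \cite{AK}.

\begin{theorem}\label{thm:representable}
For $K\in\wcal$, the $n^{th}$ derivative of $X\mapsto\Sigma^\infty\Map(K,X)$ is the dual of the quotient of $K^{\wedge n}$ by its fat diagonal. The Taylor tower converges when $X$ is $(\dim K)$-connected. Every derivative of $\Sigma^\infty\Omega^\infty$ is $\sph$, and its Taylor tower converges on $0$-connected spectra.
\end{theorem}

\subsection{The unstable derivative}

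\begin{definition}\cite[Definition 3.1]{BE}
The \textbf{$n^{th}$ unstable derivative} of $F$ is
\[
\diff_nF(X)=\cro_nF(X,\dots,X)\simeq\Nat\big(\Map(X,-)^{\wedge n},F\big).
\]
When $\dcal$ is stable, we apply $\Sigma^\infty$ to the first argument and $\Nat$ denotes the spectrum of natural transformations.
\end{definition}

The assembly maps in the $n$ variables of the cross effect give maps
\[
\diff_nF(X)\wedge K^{\wedge n}\lra\diff_nF(X\wedge K),
\]
natural in $K\in\wcal$. For $X=S^k$ and $K=S^1$ we call these the \textbf{structure maps}. When $n=1$ we have $\diff_1F=F$, and we write $\sigma$ for the homomorphism of degree one which the structure maps induce on homotopy or homology.

The next lemma restates the definition of $\partial_nF$ in the form used in \cite[Lemma 6.5]{BE}.

\begin{lemma}\label{lem:colimit}
If $\dcal=\Top$, then $\pi_i\partial_nF\cong\colim_k\pi_{i+nk}\diff_nF(S^k)$. If $\dcal=\Sp_E$, then $\partial_nF$ is the colimit in $\Sp_E$ of the spectra $\Sigma^{-nk}\diff_nF(S^k)$. In that case, for any spectrum $R$ such that every $E$-acyclic spectrum is $R$-acyclic,
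\[
R_i(\partial_nF)\cong\colim_kR_{i+nk}\big(\diff_nF(S^k)\big).
\]
\end{lemma}

\subsection{Formal towers}

\begin{definition}
A \textbf{formal tower} $F_\bullet$ is a tower $(F_n)_{n\geqslant0}$ in $\Fun(\ccal,\dcal)$ such that each $F_n$ is $n$-excisive and each induced map $P_nF_{n+1}\to F_n$ is an equivalence. Its \textbf{$n^{th}$ coefficient} is $\partial_nF_n$. It is \textbf{realisable} if it is equivalent to $P_\bullet F$ for some functor $F$.
\end{definition}

Formal towers form a full subcategory of all towers, closed under levelwise filtered colimits. Applying $L_E$ or $\Omega^\infty$ to a formal tower of functors to $\Sp$ gives another formal tower.

The projections from $\lim F_\bullet$ induce a natural map of towers $P_\bullet(\lim F_\bullet)\to F_\bullet$. If this is an equivalence, we say that $F_\bullet$ is \textbf{realised by its limit}. We write $P_\infty F$ for $\lim P_\bullet F$.

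\begin{definition}
A map $f$ of functors is a \textbf{Taylor equivalence} if $P_nf$ is an equivalence for all $n$. Two functors are \textbf{Taylor equivalent} if they are connected by a zigzag of such maps.
\end{definition}

\section{The realisable towers}\label{sec:criterion}

In this section $\dcal$ is $\Top$ or $\Sp$. We first realise the towers that satisfy a linear connectivity bound. We then show that every functor is a filtered colimit of functors whose towers satisfy such a bound.

\subsection{Linearly bounded towers}

\begin{definition}
A formal tower is \textbf{linearly bounded} if there is an integer $c\geqslant0$ such that its $n^{th}$ coefficient is $(-cn)$-connective for all $n\geqslant1$.
\end{definition}

\begin{lemma}\label{lem:bounded}
A linearly bounded tower is realised by its limit.
\end{lemma}

\begin{proof}
Let $X$ be $k$-connected with $k\geqslant c$. The spectrum $(\partial_mF_m\wedge X^{\wedge m})_{h\Sigma_m}$ is $m(k+1-c)$-connective. By Theorem \ref{thm:goodwillie}(2), the map $F_m(X)\to F_{m-1}(X)$ is $m(k+1-c)$-connected. These numbers increase to infinity with $m$, so $\lim F_\bullet(X)\to F_n(X)$ is $(n+1)(k+1-c)$-connected. Now apply Theorem \ref{thm:goodwillie}(3).
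\end{proof}

\begin{definition}
A functor to $\Top$ is \textbf{finite} if it is built by finite colimits from the functors $\Map(K,-)$ with $K\in\ccal$. A functor to $\Sp$ is \textbf{finite} if it is built by finite colimits from shifts of the functors $\Sigma^\infty\Map(K,-)$.
\end{definition}

\begin{proposition}\label{prop:finite}
The Taylor tower of a finite functor is linearly bounded.
\end{proposition}

\begin{proof}
Consider the functors $G\colon\ccal\to\Sp$ whose Taylor tower is linearly bounded and converges to $G$ on all sufficiently connected objects. They are closed under shifts and cofibres. By Theorem \ref{thm:representable} they include $\Sigma^\infty\Map(K,-)$. For $\ccal=\Sp^f$ we use here that this functor is $\Sigma^\infty\Omega^\infty(\dual K\wedge-)$, with $n^{th}$ derivative $(\dual K)^{\wedge n}$. This proves the result for $\dcal=\Sp$.

Now let $F$ be a finite functor to $\Top$. Then $G=\Sigma^\infty F$ is finite, so its tower is linearly bounded with some constant $c$. Take $k>c$ so large that, on every finite wedge of copies of $S^k$, the tower of $G$ converges and $F$ has a simply connected value. The second condition can be met because it can be met for representable functors and is preserved by pushouts.

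The spectrum $\diff_mG(S^k)$ is the limit over $N$ of the spectra $\diff_m(P_NG)(S^k)$, which vanish for $N<m$. The $N^{th}$ fibre in this tower is a retract of the $N^{th}$ layer of $G$ at a wedge of $k$-spheres, so it is $N(k-c)$-connective. Hence $\diff_mG(S^k)$ is $m(k-c)$-connective.

The space $\diff_nF(S^k)$ is the total fibre of the cube
\[
T\longmapsto F\Big(\bigvee_{i\notin T}S^k\Big),\qquad T\subseteq\{1,\dots,n\}.
\]
For non-empty $T$,k consider the face indexed by the subsets of $T$. After applying $\Sigma^\infty$, its total fibre is $\bigoplus_{U\supseteq T}\diff_{|U|}G(S^k)$, which is $|T|(k-c)$-connective. All vertices are simply connected, so by the Hurewicz theorem this face is $|T|(k-c)$-cocartesian.

We now use the higher Blakers--Massey theorem of Goodwillie \cite[Theorem 2.5]{gw91}. It says that if these faces are $\kappa(T)$-cocartesian with $\kappa$ monotone, then the cube is $r$-cartesian, where $r$ is the minimum of $1-n+\sum_\alpha\kappa(T_\alpha)$ over the partitions $\{T_\alpha\}$ of $\{1,\dots,n\}$. Here $r=1-n+n(k-c)$, so $\diff_nF(S^k)$ is $n(k-c-1)$-connected. This holds for all large $k$, so $\partial_nF$ is $(-(c+1)n)$-connective by Lemma \ref{lem:colimit}.
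\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
A formal tower of functors from $\ccal$ to $\Top$ or $\Sp$ is realisable if and only if it is a filtered colimit of linearly bounded formal towers.
\end{theorem}

\begin{proof}
The representable functors (and their shifts, in the stable case) are compact and generate $\Fun(\ccal,\dcal)$ under colimits. Hence any $F$ is a filtered colimit of finite functors $F^\alpha$. Then $P_\bullet F\simeq\colim_\alpha P_\bullet F^\alpha$, and each term is linearly bounded by Proposition \ref{prop:finite}.

Conversely, let $F_\bullet\simeq\colim_\alpha F^\alpha_\bullet$ be a filtered colimit of linearly bounded towers. Put $F=\colim_\alpha\lim F^\alpha_\bullet$. The equivalence in Lemma \ref{lem:bounded} is natural, so
\[
P_\bullet F\simeq\colim_\alpha P_\bullet(\lim F^\alpha_\bullet)\simeq\colim_\alpha F^\alpha_\bullet\simeq F_\bullet.\qedhere
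\]
\end{proof}

\section{Towers built from the diagonal}\label{sec:diagonal}

By Lemma \ref{lem:colimit}, a class in $\partial_1F$ is represented on some sphere $S^k$. It therefore lifts to $P_nF(S^k)$ for every $n$, with the same $k$. In a formal tower the required $k$ can grow with $n$. We arrange this by using Euler classes that are not nilpotent.

Fix a prime $p$. The \textbf{support} of a spectrum $E$ is the set of $0\leqslant h\leqslant\infty$ with $K(h)_*E\neq0$, where $K(0)=H\Q$ and $K(\infty)=H\Fp$. If $h$ is in the support, then the K\"unneth formula shows that every $E$-acyclic spectrum is $K(h)$-acyclic.

\emph{In this section we assume that the support of $E$ contains $\infty$ or has at least two elements.} This includes the case $E=\sph$.

\subsection{Euler classes}

For a group $G_j$ of order $p^j$, let $U_j$ be the reduced complex regular representation. We write $e_j\in MU^{2(p^j-1)}(BG_j)$ for its Euler class. The second case of the next proof is a version of the usual formal group calculation of blueshift; compare Barthel et al.\ \cite{BHNNNS}.

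\begin{lemma}\label{lem:euler}
There are an $MU$-module $R$, a class $1\in\pi_0R$, and groups $G_j$ of order $p^j$ for $j\geqslant1$, with the following properties.
\begin{enumerate}
\item Every $E$-acyclic spectrum is $R$-acyclic.
\item For all $j,k\geqslant1$ there is a finite free $G_j$-CW-complex $M$, with $M/G_j$ connected, such that $e_j^ku\neq0$ for every $u\in R^0(M/G_j)$ which restricts to $1$ on a point.
\end{enumerate}
If the support contains $\infty$, we may take $R=H\Fp$ and $G_j=(\Z/p)^j$. Then $M$ may be any skeleton of the bar construction $EG_j$ of dimension at least $2k(p^j-1)$.
\end{lemma}

\begin{proof}
Suppose first that the support contains $\infty$, and make the stated choices. The image of $e_j$ in $H^*(BG_j;\Fp)$ is a product of non-zero linear forms in a polynomial subalgebra $\Fp[x_1,\dots,x_j]$. So its $k^{th}$ power is non-zero, and it remains so on the given skeleta. The only choice of $u$ is $1$.

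Otherwise the support contains heights $a<b<\infty$. Put $v_0=p$ and form the $MU$-module
\[
R=v_b^{-1}BP/(v_i\mid i\neq a,b),
\]
as in Elmendorf et al.\ \cite[Chapter V]{EKMM}. Then $\pi_*R$ is the $MU_*$-algebra $\Fp[v_a,v_b^{\pm1}]$ if $a>0$, and $\Z_{(p)}[v_b^{\pm1}]$ if $a=0$.

Let $Z$ be $E$-acyclic. Since $R/v_a=K(b)$, the element $v_a$ acts invertibly on $R\wedge Z$. The module $v_a^{-1}R$ is built by shifts and colimits from $B(a)=v_a^{-1}BP/(v_0,\dots,v_{a-1})$. By Ravenel \cite[Theorem 2.1]{ravenel}, $B(a)$ has the same acyclic spectra as $K(a)$. Hence $R\wedge Z\simeq v_a^{-1}R\wedge Z\simeq\ast$, which proves (1).

For (2), take $G_j=\Z/p^j$ and $M=S(\CC^N)$. The Gysin sequence of the circle bundle $M/G_j\to\CC P^{N-1}$ identifies the even part of $R^*(M/G_j)$ with
\[
\Lambda_N=R^*[x]/\big(x^N,[p^j](x)\big).
\]
The class $e_j$ acts as $\prod_{0<i<p^j}[i](x)$, and any $u$ as in (2) is a unit of the ring $\Lambda_N$. So it suffices to show that $e_j^k\neq0$ in $\Lambda_N$ for large $N$.

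Let $\ocal$ be $\Fp[[v_a]]$ if $a>0$ and $\Z_p$ if $a=0$. Map $\pi_*R$ to $\ocal$ by setting $v_b=1$. Over $\ocal$, the series $[p](x)$ has Weierstrass degree $p^b$, and it vanishes at $0$ to order exactly $p^a<p^b$. By Weierstrass preparation it has a non-zero root $\zeta_1$ in the maximal ideal of a complete discrete valuation ring that is finite over $\ocal$. After further finite extensions we can solve $[p](\zeta_{i+1})=\zeta_i$ in the same way. We obtain a point $\zeta=\zeta_j$ of exact order $p^j$, over some such ring $\ocal'$.

Sending $x$ to $\zeta$ defines a ring map $\Lambda_N\to\ocal'/(\zeta^N)$. It takes $e_j^k$ to the class of $\prod_{0<i<p^j}[i](\zeta)^k$. This is a non-zero element of $\ocal'$, so its class is non-zero for large $N$.
\end{proof}

Fix $R$ and $G_j$ as in the lemma, with $R=H\Fp$ when $E=\sph$. Choose finite free $G_j$-complexes $M_j$, with connected quotients, so that the following holds.
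\begin{equation}\label{eq:condition}
\begin{gathered}
\text{For every $k$ there is a $j$ such that $e_j^ku\neq0$}\\
\text{for all $u\in R^0(M_j/G_j)$ that restrict to $1$ on a point.}
\end{gathered}
\end{equation}
For example, one can apply the lemma with $k=j$.

\begin{definition}
Define $H_j\colon\ccal\to\Sp$ by
\[
H_j(X)=\Hom\big((M_j)_+,X^{\wedge G_j}\big)^{hG_j}.
\]
Here $G_j$ permutes the smash factors by translation, and a space $X$ is replaced by its suspension spectrum.
\end{definition}

\begin{lemma}\label{lem:Hj}
The functor $H_j$ is $p^j$-homogeneous, with coefficient $(\Sigma_{p^j})_+\wedge_{G_j}\dual(M_j)_+$. We have $H_j(S^0)\simeq\dual(M_j/G_j)_+$, and there are isomorphisms
\[
R_{2k}\big(H_j(S^{2k})\big)\cong R^{2k(p^j-1)}(M_j/G_j)
\]
under which $\sigma^{2k}u=e_j^ku$ for $u\in R_0(H_j(S^0))=R^0(M_j/G_j)$.
\end{lemma}

\begin{proof}
Since $M_j$ is finite and free, the norm map is an equivalence from $(\dual(M_j)_+\wedge X^{\wedge G_j})_{hG_j}$ to $H_j(X)$. This gives the first statement.

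The spectrum $H_j(X)$ is a limit over the finite complex $M_j/G_j$, so its formation commutes with smashing with $R$. The map $S^{2k}\wedge H_j(S^0)\to H_j(S^{2k})$ is induced by the diagonal
\[
S^{2k}\lra(S^{2k})^{\wedge G_j}\cong S^{2k}\wedge S^{kU_j},
\]
which is a suspension of the zero section $S^0\to S^{kU_j}$. The rest follows from the Thom isomorphism for the complex representation $kU_j$.
\end{proof}

\subsection{Failure of existence}

Let $A=\Sigma^\infty\Map(S^0,-)$. This is $\Sigma^\infty$ if $\ccal=\wcal$ and $\Sigma^\infty\Omega^\infty$ if $\ccal=\Sp^f$. By the Yoneda lemma, the unit in $\pi_0H_j(S^0)$ defines a map $\Delta_j\colon A\to H_j$. For a space $X$ it is induced by the diagonal $X\to X^{\wedge G_j}$. Set
\begin{equation}\label{eq:tower}
F_n=\fib\Big(P_nA\xrightarrow{\ (\Delta_j)\ }\prod_{p^j\leqslant n}H_j\Big).
\end{equation}
This is a formal tower by Lemma \ref{lem:Hj}. As $j\geqslant1$, we have $F_1=P_1A$ and $F_1(S^0)=\sph$.

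\begin{proposition}\label{prop:nonexist}
If $\ccal=\wcal$, then the tower $L_EF_\bullet$ is not realisable in $\Sp_E$. For either choice of $\ccal$, and with the data chosen for $E=\sph$, neither $F_\bullet$ nor $\Omega^\infty F_\bullet$ is realisable.
\end{proposition}

\begin{proof}
Suppose that $F$ realises $L_EF_\bullet$, where $E=\sph$ if $\ccal=\Sp^f$. Apply Lemma \ref{lem:colimit} to $1\in R_0(\sph)\cong R_0(\partial_1F)$. We find $k\geqslant1$ and a class $y\in R_{2k}(F(S^{2k}))$ whose image in $R_{2k}(F_1(S^{2k}))$ is $\sigma^{2k}(1)$. For $n\geqslant1$, let $y_n$ be its image in $R_{2k}(P_nA(S^{2k}))$. As $y_n$ comes from $F_n$, it is killed by $\Delta_j$ whenever $p^j\leqslant n$.

Let $\iota\in R_0(P_nA(S^0))$ be the class of the identity map of $S^0$. We claim that $y_n=\sigma^{2k}\iota$. The two classes have the same image in $P_1A$. If $\ccal=\wcal$, then $P_nA=P_1A$ and the claim follows. If $\ccal=\Sp^f$, then the fibre of $P_nA(S^{2k})\to P_1A(S^{2k})$ is $4k$-connective by Theorem \ref{thm:representable}. Since $R=H\Fp$ in that case, the claim follows again.

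By naturality and Lemma \ref{lem:Hj}, we obtain $0=(\Delta_j)_*\sigma^{2k}\iota=e_j^k\cdot1$ for every $j$. This contradicts \eqref{eq:condition}.

Finally, suppose that a functor $F$ to $\Top$ realises $\Omega^\infty F_\bullet$. Lemma \ref{lem:colimit} gives a class in $\pi_{2k}F(S^{2k})$ that represents $1\in\pi_0\sph$. Its images in the groups $\pi_{2k}F_n(S^{2k})$ have Hurewicz images in mod $p$ homology, and the argument above applies to these.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $\ccal$ be $\wcal$ or $\Sp^f$, let $\dcal$ be $\Top$ or $\Sp$, and let $\beta_1\leqslant\beta_2\leqslant\cdots$ be positive integers. The following are equivalent.
\begin{enumerate}
\item Every formal tower whose $n^{th}$ coefficient is $(-\beta_n)$-connective for all $n$ is realisable.
\item The sequence $\beta_n/n$ is bounded.
\end{enumerate}
If (2) fails, there is a counterexample to (1) whose coefficients are finite spectra.
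\end{theorem}

\begin{proof}
Lemma \ref{lem:bounded} shows that (2) implies (1).

Suppose that (2) fails. If $p^{j-1}<n\leqslant p^j$, then $\beta_{p^j}/p^j\geqslant\beta_n/(pn)$. So $\beta_{p^j}/p^j$ is also unbounded. Let $M_j$ be the $(\beta_{p^j}-1)$-skeleton of $E(\Z/p)^j$. Then \eqref{eq:condition} holds by Lemma \ref{lem:euler}.

The $n^{th}$ coefficient of the tower \eqref{eq:tower} is $\partial_nA$, which is $\sph$ or $\ast$, unless $n=p^j$ with $j\geqslant1$. In that case it is the fibre of a map from $\partial_nA$ to a finite $(1-\beta_n)$-connective spectrum, by Lemma \ref{lem:Hj}. So it is always finite and $(-\beta_n)$-connective. The tower $\Omega^\infty F_\bullet$ has the same coefficients. Neither tower is realisable, by Proposition \ref{prop:nonexist}.
\end{proof}

\subsection{Failure of uniqueness}

Let $\ccal=\wcal$ and put $J_j(X)=\Sigma^\infty X^{\wedge p^j}$. Restriction to one orbit in $M_j$ gives a map $\rho_j\colon H_j\to J_j$. Let $\delta\colon A\to\prod_jJ_j$ have components $\rho_j\Delta_j$, which are the diagonal maps. For $\varepsilon\in\{0,1\}$, define $F^\varepsilon$ by the following pullback.
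\[
\xymatrix@C+0.5cm{
F^\varepsilon\ar[r]\ar[d] & {\bigoplus_jH_j}\ar[d]^{(\rho_j)}\\
A\ar[r]^-{\varepsilon\cdot\delta} & {\prod_jJ_j}
}
\]
The map $\delta$ lifts to the product of the $H_j$, but the square involves only their sum. This difference is invisible in the Taylor tower.

\begin{theorem}\label{thm:nonunique}
The functors $L_EF^0$ and $L_EF^1$ have equivalent Taylor towers, but are not Taylor equivalent in $\Fun(\wcal,\Sp_E)$. With the data chosen for $E=\sph$, the same holds for $\Omega^\infty F^0$ and $\Omega^\infty F^1$ in $\Fun(\wcal,\Top)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:bounded} gives $P_n(\prod_jJ_j)\simeq\prod_{p^j\leqslant n}J_j$. Since $P_n$ preserves sums, we also have $P_n(\bigoplus_jH_j)\simeq\prod_{p^j\leqslant n}H_j$. Thus the map of towers $P_\bullet(\varepsilon\cdot\delta)$ lifts through $P_\bullet(\bigoplus_jH_j)$, using the maps $\varepsilon\cdot\Delta_j$. The pullback of towers therefore splits, and for both values of $\varepsilon$ it is the tower
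\[
P_nA\times\prod_{p^j\leqslant n}\fib(\rho_j).
\]
The two towers remain equivalent after applying $L_E$ or $\Omega^\infty$.

To tell the functors apart, consider the following property of $F\in\Fun(\wcal,\Sp_E)$.
\begin{equation}\label{eq:invariant}
\text{The image of $R_0(\partial_1F)$ in $R_0(\partial_1P_\infty F)$ lies in the image of $R_0(P_\infty F(S^0))$.}
\end{equation}
A Taylor equivalence induces equivalences on $\partial_1$ and on $P_\infty$. Hence \eqref{eq:invariant} depends only on the Taylor equivalence class of $F$. For both values of $\varepsilon$, the projection $F^\varepsilon\to A$ is an equivalence on $\partial_1$. It has a section when $\varepsilon=0$, and $A(S^0)\to\partial_1A$ is an equivalence, so $L_EF^0$ satisfies \eqref{eq:invariant}.

Suppose that $F=L_EF^1$ also satisfies \eqref{eq:invariant}. Choose $w\in R_0(P_\infty F(S^0))$ with the same image as $1\in R_0(\partial_1F)\cong\pi_0R$. The functor $P_\infty F$ projects to $L_EA$ and to $B=\prod_jL_EH_j$. Let $u\in R_0(B(S^0))$ be the image of $w$, with components $u_j\in R^0(M_j/G_j)$. The image of $w$ in $R_0(A(S^0))$ is $1$. By the pullback square, each $u_j$ therefore restricts to $1$ on a point.

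On the other hand, the composite $F\to P_\infty F\to B$ factors through $L_E\bigoplus_jH_j$, whose first derivative vanishes. So $u$ maps to zero in $R_0(\partial_1B)$. By Lemma \ref{lem:colimit} there is a $k$ with $\sigma^{2k}u=0$. Then $e_j^ku_j=0$ for all $j$, which contradicts \eqref{eq:condition}.

For functors to $\Top$, use \eqref{eq:invariant} with $\pi_0$ in place of $R_0$. Since $\Omega^\infty$ commutes with $P_n$ and $P_\infty$, the same argument applies up to the last step. It gives classes $u_j\in\pi_0H_j(S^0)$ that restrict to $1$ on a point and satisfy $\sigma^{2k}u_j=0$. Their Hurewicz images contradict \eqref{eq:condition}.
\end{proof}

\section{Capturing the derivative at a single height}\label{sec:height}

We now show that at a single finite height every formal tower is realised by its limit. The telescopic and rational cases need different arguments.

\subsection{The Bousfield--Kuhn functor}

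Fix $1\leqslant h<\infty$. Choose a finite based complex $V$ of type $h$ with a $v_h$-self-map $v\colon\Sigma^dV\to V$. Let $T(h)$ be the stable telescope of $v$, and write $L$ for $L_{T(h)}$. The following result is due to Bousfield \cite{bous01} and Kuhn; see \cite[Theorem 1.1]{kuhnguide}.

\begin{theorem}\label{thm:BK}
There is a reduced functor $\Phi\colon\Top\to\Sp_{T(h)}$ which preserves finite limits and filtered colimits, with natural equivalences
\[
\Phi\Omega^\infty\simeq L\qquad\text{and}\qquad
\Omega^\infty\Hom(V,\Phi X)\simeq\colim_r\Map(\Sigma^{rd}V,X).
\]
The colimit is taken along $v^*$.
\end{theorem}

The retraction in the next proof is a standard consequence of this theorem. Compare Kuhn \cite{kuhnguide} and Eldred et al.\ \cite{EHMM}.

\begin{lemma}\label{lem:small}
The functor $\Nat(\Phi,-)\colon\Fun(\wcal,\Sp_{T(h)})\to\Sp_{T(h)}$ preserves colimits.
\end{lemma}

\begin{proof}
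Since $\Phi$ preserves finite limits, $\Phi\Map(K,X)\simeq\Hom(K,\Phi X)$ naturally in $K\in\wcal$. The map $v$ is a $T(h)$-equivalence, so $\Phi$ inverts each map $v^*$ in the colimit of Theorem \ref{thm:BK}. Hence $\Phi$ inverts the natural map
\[
\Map(V,X)\lra\Omega^\infty\Hom(V,\Phi X).
\]
This map factors naturally through $\Omega^\infty\Sigma^\infty\Map(V,X)$. Applying $\Phi$, we see that $\dual V\wedge\Phi$ is a retract of $L\Sigma^\infty\Map(V,-)$.

By the Yoneda lemma, $V\wedge\Nat(\Phi,F)\simeq\Nat(\dual V\wedge\Phi,F)$ is a natural retract of $F(V)$. It therefore preserves colimits in $F$. Smashing with $V$ preserves colimits and detects equivalences in $\Sp_{T(h)}$, so the result follows.
\end{proof}

\begin{lemma}\label{lem:linear}
For every $F\in\Fun(\wcal,\Sp_{T(h)})$, the map $\Nat(\Phi,F)\to\Nat(\Phi,P_1F)$ is an equivalence. Moreover $P_1\Phi\simeq L\Sigma^\infty$.
\end{lemma}

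\begin{proof}
Regard our functors as functors on $\Top$ that preserve filtered colimits. Both $\Sigma$ and $\Omega$ preserve such colimits, so the adjunction between them gives
\[
\Nat(\Phi,\Omega F\Sigma)\simeq\Nat(\Sigma\Phi\Omega,F).
\]
Under this equivalence, the map induced by $F\to\Omega F\Sigma$ is pre-composition with
\[
\Sigma\Phi(\Omega X)\lra\Phi(\Sigma\Omega X)\lra\Phi(X).
\]
This composite is adjoint to the canonical map $\Phi(\Omega X)\to\Omega\Phi(X)$, which is an equivalence. So $\Nat(\Phi,-)$ inverts every map in the sequence that defines $P_1F$. The first statement now follows from Lemma \ref{lem:small}.

For the second, Theorem \ref{thm:BK} gives
\[
P_1\Phi\simeq\colim_k\Omega^k\Phi\Sigma^k\simeq\Phi\Omega^\infty\Sigma^\infty\simeq L\Sigma^\infty.\qedhere
\]
\end{proof}

\subsection{The derivative is corepresentable}

We write $\Phi^{\wedge n}$ for the functor $X\mapsto L\big((\Phi X)^{\wedge n}\big)$.

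\begin{theorem}\label{thm:corep}
Let $E$ be a spectrum with $\Sp_E\subseteq\Sp_{T(h)}$, where $1\leqslant h<\infty$. For $F\in\Fun(\wcal,\Sp_E)$ there is a natural $\Sigma_n$-equivariant equivalence
\[
\partial_nF\simeq\Nat(\Phi^{\wedge n},F).
\]
\end{theorem}

\begin{proof}
First take $E=T(h)$. Let $G\colon\wcal^n\to\Sp_{T(h)}$ be reduced in each variable. The wedge sum is left adjoint to the diagonal $\wcal\to\wcal^n$, so
\[
\Nat(G\circ\mathrm{diag},F)\simeq\Nat(G,F\circ\vee)\simeq\Nat(G,\cro_nF).
\]
For the second equivalence, note that the complement of $\cro_nF$ in $F\circ\vee$ is a sum of functors which are each constant in some variable. The spectrum of maps from $G$ to such a functor vanishes. This is the adjunction underlying \cite[Proposition 6.2]{BE}.

Apply it to $G=\Phi^{\boxtimes n}$, which sends $(X_1,\dots,X_n)$ to $L(\Phi X_1\wedge\dots\wedge\Phi X_n)$. Let $C$ be the multilinearisation of $\cro_nF$, obtained by applying $P_1$ in each variable. We have natural equivariant maps
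\[
\Nat(\Phi^{\boxtimes n},\cro_nF)\lra\Nat(\Phi^{\boxtimes n},C)\longleftarrow\Nat\big((P_1\Phi)^{\boxtimes n},C\big).
\]
Maps out of an external smash product can be computed one variable at a time, in any order. So the left map is an equivalence by Lemma \ref{lem:linear}. The right map is an equivalence because $C$ is $1$-excisive in each variable. Since $P_1\Phi\simeq L\Sigma^\infty\Map(S^0,-)$, the last term is $C(S^0,\dots,S^0)=\partial_nF$.

For general $E$, the derivative in $\Sp_E$ is the $E$-localisation of the derivative in $\Sp_{T(h)}$, by Lemma \ref{lem:colimit}. But $\Nat(\Phi^{\wedge n},F)$ is a limit of function spectra with $E$-local targets, so it is already $E$-local.
\end{proof}

\begin{corollary}\label{cor:limits}
For $E$ as in Theorem \ref{thm:corep}, each $P_n$ preserves all limits in $\Fun(\ccal,\Sp_E)$. In particular, every formal tower is realised by its limit.
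\end{corollary}

\begin{proof}
Each $\partial_i$ preserves limits by Theorem \ref{thm:corep}. For $\ccal=\Sp^f$ we use that $F$ and $F\circ\Sigma^\infty$ have the same derivatives.

Given a diagram of functors $F^\alpha$, consider the map $\lim F^\alpha\to\lim P_nF^\alpha$. It is an equivalence on $\partial_i$ for $i\leqslant n$, and hence on $P_n$ by Theorem \ref{thm:goodwillie}(2). Its target is $n$-excisive, which proves the first statement. For a formal tower we obtain $P_n(\lim F_\bullet)\simeq\lim_mP_nF_m\simeq F_n$.
\end{proof}

\begin{remark}
The corollary extends to any pointed presentable target which has a conservative functor to $\Sp_{T(h)}$ that preserves limits and filtered colimits, because such a functor commutes with $P_n$. By Eldred et al.\ \cite{EHMM}, this includes the category of $v_h$-periodic spaces.
\end{remark}

\begin{ex}
Theorems \ref{thm:goodwillie} and \ref{thm:BK} give $\partial_n\Phi\simeq L\partial_n(\mathrm{Id}_{\Top})$. Hence
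\[
\Nat(\Phi^{\wedge n},\Phi)\simeq L\partial_n(\mathrm{Id}_{\Top}).
\]
So the spectrum of all natural $n$-ary operations on $\Phi$ is the localised $n^{th}$ term of the spectral Lie operad. This should be compared with the Lie algebra structure on $\Phi$ constructed by Heuts \cite{heuts}.
\end{ex}

\subsection{The rational case}

At height zero the derivative is not corepresentable.

\begin{ex}\label{ex:postnikov}
Let $G_m(X)$ be the $m^{th}$ Postnikov section of $H\Q\wedge X$. It vanishes on $m$-connected complexes, so $P_1G_m\simeq\ast$. But $\lim_mG_m$ is the non-zero linear functor $H\Q\wedge-$. So $P_1$ does not preserve limits of functors to rational spectra.
\end{ex}

Nevertheless, for the limit of a formal tower we can control the structure maps directly.

\begin{proposition}\label{prop:rational}
Every formal tower in $\Fun(\ccal,\Sp_{H\Q})$ is realised by its limit.
\end{proposition}

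\begin{proof}
Fix $n$ and let $G$ be the fibre of $\lim F_\bullet\to F_n$. It is the limit of a tower of functors built by extensions from $m$-homogeneous functors with $m>n$. It suffices to prove that $\partial_iG\simeq\ast$ for $1\leqslant i\leqslant n$.

Let $q\colon S^1\to S^1$ have degree $2$. For any functor $H$, let $\psi$ be the self-map of $\diff_iH(S^k\wedge S^1)$ induced by $q$. The structure map
\[
s\colon\diff_iH(S^k)\wedge S^i\lra\diff_iH(S^{k+1})
\]
satisfies $\psi s\simeq s\circ(1\wedge q^{\wedge i})\simeq2^is$, by naturality.

Suppose that $H$ is $m$-homogeneous with coefficient $C$. Then
\[
\pi_*H(X)\cong\big(\pi_*C\otimes\widetilde H_*(X;\Q)^{\otimes m}\big)_{\Sigma_m}.
\]
The spectrum $\diff_iH(S^{k+1})$ is a natural retract of the value of $H$ on a wedge of $i$ copies of $S^{k+1}$. So $\psi$ acts on its homotopy groups as multiplication by $2^m$. Thus $\psi-2^i$ is an equivalence when $m\neq i$.

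The map $\psi-2^i$ is natural in $H$, and $\diff_i$ preserves limits. Hence $\psi-2^i$ is also an equivalence for $H=G$. Since $(\psi-2^i)s$ is null, all structure maps of $\diff_iG$ are null. Lemma \ref{lem:colimit} gives $\partial_iG\simeq\ast$.
\end{proof}

\section{The chromatic classification}\label{sec:classification}

To see that Sections \ref{sec:diagonal} and \ref{sec:height} cover all $p$-local ring spectra, we use two consequences of the nilpotence theorem. The first follows from Hopkins and Smith \cite[Theorem 3]{HS}, and the second is proved by Carmeli, Schlank and Yanovski \cite[Section 5.4]{CSY}. A ring spectrum here is a monoid in the homotopy category, and $T(0)=H\Q$.

\begin{theorem}\label{thm:support}
A non-zero $p$-local ring spectrum $E$ has non-empty support. If the support is $\{h\}$ with $h<\infty$, then $\Sp_{K(h)}\subseteq\Sp_E\subseteq\Sp_{T(h)}$.
\end{theorem}

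\begin{theorem}\label{thm:classification}
Let $E$ be a non-zero $p$-local ring spectrum. The following are equivalent for functors from $\wcal$ to $\Sp_E$.
\begin{enumerate}
\item Every formal tower is realisable.
\item Any two functors with equivalent Taylor towers are Taylor equivalent.
\item For every functor $F$, the map $F\to P_\infty F$ is a Taylor equivalence.
\item Every formal tower is realised by its limit.
\item The support of $E$ is $\{h\}$ for some $0\leqslant h<\infty$.
\end{enumerate}
Moreover, all of the functors $P_n$ preserve limits if and only if (5) holds with $h\geqslant1$.
\end{theorem}

\begin{proof}
Assume (5). By Theorem \ref{thm:support}, we can apply Corollary \ref{cor:limits} if $h\geqslant1$ and Proposition \ref{prop:rational} if $h=0$. This gives (4), which implies (1).

Statement (4) also implies (3), since the composite $P_nF\to P_nP_\infty F\to P_nF$ is the identity. Given (3), an equivalence $P_\bullet F\simeq P_\bullet F'$ yields a zigzag of Taylor equivalences
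\[
F\lra P_\infty F\simeq P_\infty F'\longleftarrow F'.
\]
So (3) implies (2).

Suppose that (5) fails. The support is non-empty, so it contains $\infty$ or has at least two elements. Then (1) fails by Proposition \ref{prop:nonexist}, and (2) fails by Theorem \ref{thm:nonunique}. This proves the equivalence.

If every $P_n$ preserves limits, then (4) holds, and hence so does (5). Example \ref{ex:postnikov} excludes $h=0$. The converse is Corollary \ref{cor:limits}.
\end{proof}

\begin{ex}
Existence and uniqueness both hold for $E=H\Q$, $K(h)$ and $T(h)$ with $h$ finite. Both fail for $\sph_{(p)}$, $H\Fp$, $BP$ and $KU_{(p)}$. In the last case, the tower \eqref{eq:tower} built from lens spaces is realisable rationally and $K(1)$-locally, but not $KU_{(p)}$-locally. So realisability cannot be checked on the monochromatic pieces of a chromatic fracture square.
\end{ex}

\section{Comparison with orthogonal calculus}\label{sec:weiss}

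We end by showing that the positive results of Section \ref{sec:height} have no analogue in the orthogonal calculus of Weiss \cite{weiss95}, or in its unitary version (see Taggart \cite{taggart}). The reason is that the layers now involve groups of positive dimension, whose Euler classes need not be nilpotent at any height.

Consider functors from the category of finite-dimensional real inner product spaces and linear isometries to $\Top$ or $\Sp_E$. These are not assumed to be reduced. Weiss's polynomial approximations $T_nF$ are built from finite limits and a sequential colimit, and $T_0F$ is constant with value $\colim_kF(\R^k)$. For a spectrum $\Theta$ with an $O(n)$-action, the functor
\[
W\longmapsto(\Theta\wedge S^{\R^n\otimes W})_{hO(n)}
\]
is $n$-homogeneous \cite[Sections 5--7]{weiss95}. A \textbf{formal Weiss tower} is a tower of $n$-polynomial functors $F_n$ whose maps induce equivalences $T_nF_{n+1}\simeq F_n$. The unitary case is the same, with $\CC$ and $U(n)$ in place of $\R$ and $O(n)$.

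\begin{theorem}\label{thm:weiss}
Let the target be $\Top$, or $\Sp_E$ for a spectrum $E$ with non-empty support. In both the orthogonal and the unitary calculus, there is a formal Weiss tower which is not the tower of any functor.
\end{theorem}

\begin{proof}
Let the circle act on complex vector spaces by scalars. For $j\geqslant1$ define
\[
H_j(W)=\Hom\big(S(\CC^{j^2+1})_+,\Sigma^\infty S^{\CC^j\otimes_\R W}\big)^{hS^1}.
\]
The action on $S(\CC^{j^2+1})$ is free, so the norm map identifies $H_j(W)$ with
\[
\Sigma\big(\dual S(\CC^{j^2+1})_+\wedge S^{\CC^j\otimes_\R W}\big)_{hS^1}.
\]
Inducing along $S^1\subseteq O(2j)$ shows that $H_j$ is $2j$-homogeneous. The zero section gives a map to $H_j$ from the constant functor $\sph$. Hence the functors
\[
F_n=\fib\Big(\sph\lra\prod_{2j\leqslant n}H_j\Big)
\]
form a formal Weiss tower with $F_0=\sph$, and so do $L_EF_\bullet$ and $\Omega^\infty F_\bullet$ in their respective targets.

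Let $R=K(h)$ with $h$ in the support of $E$. Under the Thom isomorphism, the image of $1\in R_0(\sph)$ in
\[
R_0(H_j(\R^k))\cong R^{2jk}(\CC P^{j^2})
\]
is the Euler class $x^{jk}$. This is non-zero whenever $j\geqslant k$.

Suppose that $F$ realises $L_EF_\bullet$. Since $T_0F=\colim_kF(\R^k)$, the class $1$ lifts to $R_0(F(\R^k))$ for some $k$. It then lifts to $R_0(F_n(\R^k))$ for every $n$, so its image in every $R_0(H_j(\R^k))$ vanishes. This is a contradiction.

For $\Omega^\infty F_\bullet$, lift $1\in\pi_0\sph$ in the same way and take Hurewicz images in mod $p$ homology. In the unitary case, replace $\otimes_\R$ by $\otimes_\CC$ and $\R^k$ by $\CC^k$. Then $H_j$ is $j$-homogeneous, the product is taken over $j\leqslant n$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
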